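# Counting spanning trees in self-similar networks without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact spanning-tree counts are known for many self-similar networks, among them the $(x,y)$-flowers. These results rely on symmetry, or on a single factor that rescales all conductances between the boundary nodes. In this paper we remove both requirements. For every network built by gluing copies of the previous generation at finitely many nodes, we prove that generation $n$ has $e^{hN_n}\beta^n n^{O(1)}$ spanning trees, where $N_n$ is the number of nodes. The constant $\beta$ is algebraic, depends only on the gluing rule, and is given by maximum-weight spanning trees of two small graphs. Solvable examples show that the factor $n^{O(1)}$ is necessary and need not be a pure power of $n$. We also count exactly the spanning trees of a network with three boundary nodes and prove that its growth constant $e^h$ is transcendental. Closed product formulas of the kind known for the flowers therefore cannot exist in general.

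## I. Introduction

The number of spanning trees is a basic invariant of a network. It enters the theory of electrical circuits [1], counts the recurrent states of the sandpile model [2], and defines an entropy for growing sequences of graphs [3]. The Matrix Tree Theorem expresses it as a determinant, but does not reveal how it grows along such a sequence.

Self-similar networks have been a fruitful setting for this question. Chang, Chen and Yang solved several Sierpiński gaskets [4]. Lin, Wu, Zhang and Chen [5] used recursions between Laplacian minors to solve the $(x,y)$-flowers and some other networks, and expected the method to apply to a broad class of self-similar graphs. Teufl and Wagner obtained a closed formula for all strongly symmetric constructions [6]. They also connected the count with resistance scaling in less symmetric ones [7,8], which is the closest earlier work. Anema and Tsougkas treated fully symmetric fractals by spectral decimation, and bounded the entropy in the absence of symmetry [9]. Further networks have been handled individually by renormalization [10].

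To our knowledge, the general results that go beyond the entropy all concern one situation: the conductances between the boundary nodes, divided by the powers of a single scaling factor, are constant or have a non-degenerate limit. This situation is special. The renormalization map need not have a non-degenerate fixed point [11,12], and different pairs of boundary nodes may then scale at different rates. Two questions arise. Is there one asymptotic law for all finitely ramified self-similar networks? Does the entropy always have a closed form, as it does for the flowers?

In this paper we answer both. With no assumption on symmetry, degrees or renormalization, we prove that the number $\tau_n$ of spanning trees satisfies

$$
\ln\tau_n=hN_n+n\ln\beta+O(\ln n),
$$

and we determine the algebraic number $\beta$ (Theorem 2). We show that the error term is optimal. We answer the second question in the negative with a network for which $e^h$ is transcendental (Theorem 1).

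Several of our tools are borrowed. The determinant recursion is the electrical reduction of Refs. [7,8], and we sum it as in Ref. [13]. Comparison forms of Collatz–Wielandt type are standard for monotone maps [14,15], and the discounted iteration that produces them is familiar from linear-quadratic control. The use of semialgebraic dependence on a discount factor goes back to Bewley and Kohlberg [16]. The transcendence proof follows Mahler's method as extended by Nishioka [17].

## II. Model and properties of the networks

A *rule* consists of:

- a finite set $U$ and a subset $B\subseteq U$ of $k\ge1$ *terminals*;
- $s\ge2$ one-to-one maps $\psi_1,\dots,\psi_s:B\to U$, called *cells*;
- a possibly empty list $P$ of *plain edges* on $U$.

The *seed* $G_0$ is any finite connected graph containing $B$. To build $G_{n+1}$, take $U$ with its plain edges, add $s$ disjoint copies of $G_n$, and identify each terminal $u$ of the $i$th copy with $\psi_i(u)$. The terminals of $G_{n+1}$ are the nodes of $B\subseteq U$. Multiple edges are allowed.

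For the $(x,y)$-flower, $U$ is a cycle of length $x+y$, each edge of the cycle is a cell, and the terminals cut the cycle into paths of lengths $x$ and $y$. The Sierpiński and Hanoi graphs are also of this type, as is the Apollonian network without its three outer edges.

Let $K$ be the complete graph on $B$. Let $H$ be the graph on $U$ formed by the plain edges and the $s$ copies $\psi_i(K)$, with parallel edges retained. We assume that $H$ is connected, so that every $G_n$ is connected. The number of nodes obeys $N_{n+1}=|U|+s(N_n-k)$, whence

$$
N_n=\nu s^n+\text{const},\qquad \nu=N_0-k+\frac{|U|-k}{s-1}. \tag{1}
$$

Our only other assumption is $\nu>0$, which says that the network grows.

For $f:B\to\mathbb R$, let $E_n(f)$ be the minimum of $\sum_{uv\in G_n}(g(u)-g(v))^2$ over all extensions $g$ of $f$. The matrix of $E_n$ is the Schur complement of the Laplacian onto $B$, and is the Laplacian of a network on $B$ with nonnegative conductances. The effective conductance between two terminals is

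$$
C_n(u,v)=\min\{E_n(f):f(u)-f(v)=1\}.
$$

For $g:U\to\mathbb R$, put

$$
Q_n(g)=\sum_{uv\in P}(g(u)-g(v))^2+\sum_{i=1}^sE_n(g\circ\psi_i).
$$

Minimizing first inside each copy gives

$$
E_{n+1}(f)=\min\{Q_n(g):g|_B=f\}. \tag{2}
$$

Both $E_0$ and $E_1$ vanish exactly on the constants, so $c^{-1}E_0\le E_1\le cE_0$ for some $c\ge1$. By induction, Eq. (2) gives, for all $n$,

$$
c^{-1}E_n\le E_{n+1}\le cE_n,\qquad c^{-1}Q_n\le Q_{n+1}\le cQ_n. \tag{3}
$$

We write $X_n\asymp Y_n$ if $X_n/Y_n$ stays between two positive constants, and $X_n\sim Y_n$ if it tends to 1. The symbol $n^{O(1)}$ denotes a factor between $n^{-C}$ and $n^C$ for all $n\ge2$, with $C$ independent of $n$.

## III. Spanning trees in self-similar networks

For a Laplacian form $Q$, let $\Delta(Q)$ be the determinant left after deleting the row and column of one node. By the Matrix Tree Theorem, it is the sum over spanning trees of the product of their conductances. It is monotone in $Q$, since determinants of positive definite matrices are monotone.

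Let $D_n$ be the determinant of the Laplacian of $G_n$ with all terminals deleted. Schur's formula gives $\tau_n=D_n\Delta(E_n)$. In $G_{n+1}$, the nodes outside $U$ form $s$ diagonal blocks of determinant $D_n$, and the Schur complement onto $U$ is $Q_n$. Hence $\tau_{n+1}=D_n^s\Delta(Q_n)$, that is,

$$
\ln\tau_{n+1}=s\ln\tau_n+\alpha_n,\qquad e^{\alpha_n}=\frac{\Delta(Q_n)}{\Delta(E_n)^s}. \tag{4}
$$

By Eq. (3), the increments $\alpha_{n+1}-\alpha_n$ are bounded. Thus

$$
\eta=\ln\tau_0+\sum_{j\ge0}s^{-j-1}\alpha_j \tag{5}
$$

converges, and Eq. (4) is solved by

$$
\ln\tau_n=\eta s^n-\frac{\alpha_n}{s-1}-\sum_{j\ge0}s^{-j-1}(\alpha_{n+j}-\alpha_n). \tag{6}
$$

The last sum is bounded, and it tends to zero if $\alpha_{n+1}-\alpha_n\to0$. The entropy is therefore

$$
h=\lim_{n\to\infty}\frac{\ln\tau_n}{N_n}=\frac\eta\nu .
$$

The difficulty lies in the growth of $\alpha_n$. We first examine particular networks and then turn to the general case.

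### A. Diamond networks

Let two terminals be opposite corners of a 4-cycle of cells, join them also by a plain edge, and take a single edge as seed. This is the diamond lattice with all long-range bonds present [18]. The terminal conductance obeys $x_{n+1}=x_n+1$, so $x_n=n+1$. Moreover $\Delta(Q_n)=4x_n^2(x_n+1)$, so $e^{\alpha_n}\sim4/n$. Equation (6) gives

$$
\tau_n\sim e^{\eta4^n}(n/4)^{1/3}. \tag{7}
$$

Next take three terminals $o,a,b$ such that $o$ separates $a$ from $b$. Then

$$
E_n(f)=x_n(f(o)-f(a))^2+y_n(f(o)-f(b))^2. \tag{8}
$$

An *$x$-link* is a cell attached through its terminals $o$ and $a$, with its terminal $b$ placed on a node that belongs to nothing else. A *$y$-link* is defined with $a$ and $b$ exchanged. Consider the following rule, with $m=4$ or $5$:

- $o$ and $a$ are joined by a plain edge and are opposite corners of a 4-cycle of $x$-links;
- a further $x$-link joins $o$ to a new node $o'$;
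- $o'$ and $b$ lie at distance two on a cycle of $m$ $y$-links.

Here $s=m+5$, and the seed is the path $a\,o\,b$. The series and parallel laws give

$$
x_n=n+1,\qquad \frac1{y_{n+1}}=\frac1{x_n}+\frac{2(m-2)}{m\,y_n}.
$$

Multiplying over the blocks of $Q_n$, including the pendant ones, gives

$$
\Delta(Q_n)=4x_n^2(x_n+1)\cdot x_n\cdot my_n^{m-1}\cdot y_n^5x_n^m,
\qquad e^{\alpha_n}=\frac{4m(x_n+1)}{x_n^2y_n}.
$$

For $m=4$ we have $1/y_n\sim\ln n$, and for $m=5$ we have $1/y_n\asymp(6/5)^n$. Hence

$$
\tau_n\sim e^{\eta9^n}\left(\frac{n}{16\ln n}\right)^{1/8}\quad(m=4), \tag{9}
$$

$$
\tau_n\asymp e^{\eta10^n}(5/6)^{n/9}\,n^{1/9}\quad(m=5). \tag{10}
$$

In each formula, $\eta$ is the constant (5) of the network concerned.

### B. The chain network

Again take terminals $o,a,b$. An *open chain* has ten nodes $u_i,v_i$ $(0\le i\le4)$ and eight cells. For $1\le i\le4$, its cells send $(o,a,b)$ to

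$$
(u_i,u_{i-1},v_{i-1})\qquad\text{and}\qquad(v_i,v_{i-1},u_{i-1}).
$$

Electrically, it is a cascade of the lattice sections of filter theory. A *closed chain* is the same with $u_4$ and $v_4$ identified.

The rule consists of a closed chain with $(u_0,v_0)=(o,a)$ and an open chain with $(u_0,v_0)=(o,b)$, sharing only the node $o$. There are no plain edges. The seed is a path of five edges from $a$ to $b$, in which $o$ is the neighbor of $a$. Thus $s=16$, $|U|=18$ and $N_n=4\cdot16^n+2$. Equation (8) holds for every $n$, with $x_0=1$ and $y_0=1/4$.

Suppose the cells have conductances $x>y$, and write

$$
x=\rho\coth(t/2),\qquad y=\rho\tanh(t/2).
$$

Then $x+y=2\rho\coth t$ and $x-y=2\rho/\sinh t$.

The Laplacian of the open chain splits under the exchange $u_i\leftrightarrow v_i$. On symmetric functions it is $x+y$ times the Laplacian of a path with five nodes, whose nonzero eigenvalues have product 5. On antisymmetric functions it is $(x-y)J$. Here $J$ is tridiagonal, with off-diagonal entries $-1$ and diagonal $(1,2,2,2,1)\cosh t$.

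The leading principal minors of $J$ of orders $1,\dots,4$ are $\cosh t,\dots,\cosh4t$. Hence $\det J=\cosh t\cosh4t-\cosh3t=\sinh t\sinh4t$. The weighted number of spanning trees of the open chain is therefore

$$
T_{\rm open}=\tfrac1{10}\cdot5(x+y)^4(x-y)^5\det J=\rho(x^2-y^2)^4\sinh4t.
$$

The resistance between $u_0$ and $v_0$ is $2(J^{-1})_{00}/(x-y)=\rho^{-1}\coth4t$. By reflection, this is also the resistance between $u_4$ and $v_4$. Identifying two nodes multiplies the tree count by the resistance between them, so

$$
T_{\rm closed}=(x^2-y^2)^4\cosh4t.
$$

For the closed chain, $J$ is replaced by its leading $4\times4$ block. This block has determinant $\cosh4t$ and $(0,0)$ cofactor $\sinh4t/\sinh t$. The resistance between $u_0$ and $v_0$ is then $\rho^{-1}\tanh4t$.

It follows that the next generation has conductances $\rho\coth4t$ and $\rho\tanh4t$. So $\rho$ is conserved and $t$ is multiplied by 8. Our seed has $\rho=1/2$ and $e^{t_0}=3$, and therefore $z_n=e^{-2t_n}=9^{-8^n}$. Using

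$$
x_n^2-y_n^2=8\rho^2e^{-t_n}\frac{1+z_n}{(1-z_n)^2},
$$

we obtain

$$
e^{\alpha_n}=\frac{T_{\rm open}T_{\rm closed}}{\rho^{32}}=2^{37}\,\frac{(1+z_n)^8(1-z_{n+1})}{(1-z_n)^{16}}.
$$

Consequently $\sigma_n=\tau_n/(1-z_n)$ satisfies $\sigma_{n+1}=2^{37}(1+z_n)^8\sigma_n^{16}$, with $\sigma_0=9/8$. The solution involves the function

$$
\varphi(z)=\prod_{j\ge0}\left(1+z^{8^j}\right)^{16^{-j}},\qquad |z|<1, \tag{11}
$$

taken with principal branches. We prove in the Appendix that $\varphi(1/9)$ is transcendental. This gives our first result.

**Theorem 1.** *The chain network has exactly*

$$
\tau_n=\left(1-9^{-8^n}\right)2^{37(16^n-1)/15}\left(\frac98\right)^{16^n}\prod_{j=0}^{n-1}\left(1+9^{-8^j}\right)^{8\cdot16^{n-1-j}}
$$

*spanning trees. Its entropy satisfies*

$$
e^{4h}=\tfrac98\,2^{37/15}\,\varphi(1/9)^{1/2},
$$

*and $e^h$ is transcendental.*

### C. General networks

For an arbitrary rule, Eq. (2) cannot be solved. We shall instead bound its iterates from both sides.

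**1. A homogeneous recursion.** To absorb the plain edges, we add one real coordinate $\xi$ and set

$$
V=(\mathbb R^B/\text{constants})\oplus\mathbb R,\qquad Z=(\mathbb R^U/\text{constants})\oplus\mathbb R.
$$

Let $\pi:Z\to V$ be the surjection $(g,\xi)\mapsto(g|_B,\xi)$. Let $A_1,\dots,A_r:Z\to V$ be the maps that send $(g,\xi)$ to

$$
(g\circ\psi_i,0)\quad(1\le i\le s),\qquad (0,g(u)-g(v))\quad(uv\in P),\qquad (0,\xi).
$$

Since $H$ is connected, their kernels intersect trivially. Fix bases in which all these maps are rational, and use the associated Euclidean norms. Until step 6, the letters $f$ and $g$ denote vectors of $V$ and $Z$.

For a positive semidefinite form $F$ on $V$, define

$$
\Lambda(F)(f)=\min\Big\{\sum_iF(A_ig):\pi g=f\Big\}.
$$

The minimum is attained and defines a positive semidefinite form, which is definite if $F$ is. The map $\Lambda$ is monotone, and $\Lambda(cF)=c\Lambda(F)$ for $c>0$. By Eq. (2), it sends $E_n+\xi^2$ to $E_{n+1}+\xi^2$.

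Put $I(f)=|f|^2$ and $I_n=\Lambda^n(I)$. Since $E_0+\xi^2$ is comparable to $I$, the form $E_n+\xi^2$ is comparable to $I_n$, with constants independent of $n$.

**2. Ceilings and floors.** Let $W$ be a subspace of $V$, let $p$ be the orthogonal projection onto $W^\perp$, and let $\mu>0$.

A *$\mu$-ceiling on $W$* is a positive definite form $F$ on $V$ such that every $f\in W$ admits a $g$ with

$$
\pi g=f,\qquad A_ig\in W\ \text{ for all } i,\qquad \sum_iF(A_ig)\le\mu F(f).
$$

It has *size $T$* if $I/T\le F\le TI$. Induction gives $I_n\le T\mu^nF$ on $W$, and so

$$
I_n(f)\le T^2\mu^n|f|^2\qquad(f\in W). \tag{12}
$$

A *$\mu$-floor modulo $W$* is a positive semidefinite form $\Gamma$ with kernel $W$ and $\Lambda(\Gamma)\ge\mu\Gamma$. It has *size $T$* if $|pf|^2/T\le\Gamma(f)\le T|f|^2$ for all $f$. Monotonicity gives $I_n\ge\mu^n\Gamma/T$, and so

$$
I_n(f)\ge T^{-2}\mu^n|pf|^2\qquad(f\in V). \tag{13}
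$$

We now show that the rates of ceilings and floors leave no gap. For $\mu>0$, define

$$
F_0=I,\qquad F_{n+1}=I+\mu^{-1}\Lambda(F_n).
$$

These forms increase with $n$ and decrease with $\mu$. Thus

$$
W(\mu)=\{f:\sup_nF_n(f)<\infty\}
$$

is a subspace that grows with $\mu$.

Choose $c_1,c_2>0$ with $c_1I\le\Lambda(I)\le c_2I$. If $\mu<c_1$, then $F_n\ge(c_1/\mu)^nI$ and $W(\mu)=0$. If $\mu>c_2$, then $F_n\le(1-c_2/\mu)^{-1}I$ and $W(\mu)=V$. Hence there are numbers and subspaces

$$
0=\lambda_0<\lambda_1<\dots<\lambda_d<\lambda_{d+1}=\infty,\qquad 0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_d=V,
$$

such that $W(\mu)=W_j$ for $\lambda_j<\mu<\lambda_{j+1}$. In steps 3 and 4 we fix $\mu$ in such an interval and write $W=W_j$.

**3. There is a ceiling on $W_j$ at every rate above $\lambda_j$.** On $W$, the forms $F_n$ converge to a positive definite form $F$. Extend it to a positive definite form on $V$.

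Given $f\in W$, let $g_n$ attain $\Lambda(F_n)(f)$. Then

$$
\sum_iF_n(A_ig_n)\le\mu F_{n+1}(f)\le\mu F(f).
$$

Since $F_n\ge I$ and the $A_i$ have trivial common kernel, the $g_n$ are bounded. Let $g$ be a limit point, so that $\pi g=f$. For fixed $l$ we have $F_l\le F_n$ when $n\ge l$, and therefore $\sum_iF_l(A_ig)\le\mu F(f)$.

Letting $l\to\infty$ shows that each $A_ig$ lies in $W$ and that $F$ is a $\mu$-ceiling. A ceiling remains one when its rate is increased, which proves the claim.

**4. For $j<d$, there is a floor modulo $W_j$ at every rate below $\lambda_{j+1}$.** Put $\Gamma_n(f)=F_n(pf)$, a form with kernel $W$. Let $m_n$ be the minimum of $F_n$ on the unit sphere of $W^\perp$. On that sphere $F_n$ increases pointwise to infinity, so $m_n\to\infty$ by compactness. Below, $L_1,L_2,L_3$ are constants independent of $n$ and of the vectors involved.

We have $F_n\le L_1I$ on $W$. Splitting $v\in V$ as $pv+(v-pv)$, we get, for $0<\delta\le1$,

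$$
F_n(v)\le(1+\delta)\Gamma_n(v)+2L_1\delta^{-1}|v|^2. \tag{14}
$$

Take $f\in W^\perp$, and let $g$ attain $S=\Lambda(\Gamma_n)(f)$. Both the constraint and the value depend only on the image of $g$ under the linear map

$$
g\mapsto(\pi g,pA_1g,\dots,pA_rg).
$$

We may therefore choose $g$ orthogonal to the kernel of this map. Then

$$
\sum_i|A_ig|^2\le L_2\Big(|f|^2+\sum_i|pA_ig|^2\Big)\le\frac{L_2\,(\Gamma_n(f)+S)}{m_n}. \tag{15}
$$

Combining Eqs. (14) and (15) with $|f|^2\le\Gamma_n(f)/m_n$ yields

$$
\begin{aligned}
\Gamma_n(f)=F_n(f)\le F_{n+1}(f)&\le|f|^2+\mu^{-1}\sum_iF_n(A_ig)\\
&\le\frac{1+\delta}{\mu}\,S+\frac{L_3\,(\Gamma_n(f)+S)}{\delta\,m_n}.
\end{aligned}
$$

With $\delta=m_n^{-1/2}$, this gives $\Lambda(\Gamma_n)\ge(\mu-o(1))\Gamma_n$ uniformly on $W^\perp$.

By step 3, every $w\in W$ equals $\pi g_w$ for some $g_w$ with all $A_ig_w\in W$. Adding or subtracting $g_w$ shows that $\Lambda(\Gamma_n)(f+w)=\Lambda(\Gamma_n)(f)$. The inequality therefore holds on all of $V$. So for each $\mu'<\mu$, the form $\Gamma_n$ is a $\mu'$-floor once $n$ is large. Since $\mu$ can be arbitrarily close to $\lambda_{j+1}$, the claim follows.

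**5. The sizes grow only polynomially.** We use two standard facts of real algebraic geometry [19].

- A set defined by polynomial inequalities and quantifiers over real variables is semialgebraic. The quantifiers can be eliminated by an algorithm, which preserves rational coefficients (Tarski–Seidenberg).
- A real-valued semialgebraic function of one variable $\omega$ is bounded by a power of $\omega$ for large $\omega$ (Proposition 2.6.1 of Ref. [19]).

Fix $1\le j\le d$. The statement "there is a $\lambda_j(1+1/\omega)$-ceiling on $W_j$ of size $T$" is a formula of this kind in $(\omega,T)$. By step 3, the infimum of the admissible $T$ is finite for every $\omega\ge2$. It is a semialgebraic function of $\omega$, so it grows at most polynomially.

By step 4, the same holds for $\lambda_j(1-1/\omega)$-floors modulo $W_{j-1}$. Here the floor inequality is written as $\sum_i\Gamma(A_ig)\ge\mu\Gamma(\pi g)$ for all $g$.

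Now take $\omega=n$ in Eqs. (12) and (13). Since $(1+1/n)^n\le e$ and $(1-1/n)^n\ge1/4$, there is a $C$ such that, for all $n\ge2$,

$$
\begin{aligned}
I_n(f)&\le n^C\lambda_j^n|f|^2&&(f\in W_j),\\
I_n(f)&\ge n^{-C}\lambda_j^n\operatorname{dist}(f,W_{j-1})^2&&(f\in V).
\end{aligned}\tag{16}
$$

For terminals $u\ne v$, let $\ell$ be the linear functional on $V$ that gives the potential difference between $u$ and $v$. By step 1,

$$
C_n(u,v)\asymp\min\{I_n(f):\ell(f)=1\}.
$$

Let $j$ be the least index for which $\ell$ does not vanish identically on $W_j$, and put $\lambda_{uv}=\lambda_j$. Some $f\in W_j$ has $\ell(f)=1$, while every $f$ with $\ell(f)=1$ is at distance at least $1/\|\ell\|$ from $W_{j-1}$. Equation (16) thus gives

$$
C_n(u,v)=\lambda_{uv}^n\,n^{O(1)}. \tag{17}
$$

Furthermore,

$$
\lambda_{uv}=\inf\{\mu>0:\text{some subspace not contained in }\ker\ell\text{ has a }\mu\text{-ceiling}\}. \tag{18}
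$$

Indeed, step 3 shows that the infimum is at most $\lambda_{uv}$, and Eqs. (12) and (17) show that it is not smaller. The set in Eq. (18) is defined by a formula with rational coefficients that involves only the rule. Hence $\lambda_{uv}$ is algebraic, independent of the seed, and computable by quantifier elimination.

**6. Return to the determinants.** For $f:B\to\mathbb R$, put

$$
\tilde E_n(f)=\sum_{uv\in K}C_n(u,v)(f(u)-f(v))^2.
$$

The conductance of the edge $uv$ in $E_n$ is at most $C_n(u,v)$, and each term of $\tilde E_n(f)$ is at most $E_n(f)$. Thus $E_n\le\tilde E_n\le k^2E_n$. Replacing $E_n$ by $\tilde E_n$ therefore changes $\Delta(E_n)$ and $\Delta(Q_n)$ only by bounded factors.

Give the edge $uv$ of $K$, and each of its copies in $H$, the weight $C_n(u,v)$. Give the plain edges weight 1. Let $w_n(K)$ and $w_n(H)$ be the largest products of weights over the spanning trees of $K$ and $H$. Define $w(K)$ and $w(H)$ in the same way, with $\lambda_{uv}$ in place of $C_n(u,v)$.

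The graphs $K$ and $H$ have a fixed number of spanning trees, so

$$
e^{\alpha_n}\asymp\frac{w_n(H)}{w_n(K)^s}.
$$

By Eq. (17), $w_n(K)=w(K)^nn^{O(1)}$ and $w_n(H)=w(H)^nn^{O(1)}$. Substituting into Eq. (6) and using Eq. (1), we arrive at the main result.

**Theorem 2.** *For every rule and seed as in Sec. II, with $h=\eta/\nu$,*

$$
\tau_n\asymp e^{hN_n}\left(\frac{w_n(K)^s}{w_n(H)}\right)^{1/(s-1)}. \tag{19}
$$

*The rates $\lambda_{uv}=\lim_nC_n(u,v)^{1/n}$ exist for all pairs of terminals, and*

$$
\tau_n=e^{hN_n}\,\beta^n\,n^{O(1)},\qquad \beta=\left(\frac{w(K)^s}{w(H)}\right)^{1/(s-1)}. \tag{20}
$$

*The rates and $\beta$ are positive algebraic numbers. They do not depend on the seed and can be computed exactly from the rule.*

### D. Analysis of the results

We first recover the known regime. If $P$ is empty and $C_n(u,v)\asymp\lambda^n$ for all pairs, Eq. (19) becomes

$$
\tau_n\asymp e^{hN_n}\lambda^{\kappa n/(s-1)},\qquad\kappa=s(k-1)-|U|+1.
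$$

This is the relation with resistance scaling found in Refs. [6,8]. For the Sierpiński gasket it gives $\beta=(3/5)^{1/2}$.

For the $(x,y)$-flower we have $s=x+y$, $\lambda=(x+y)/(xy)$ and $\alpha_n=\ln s-n\ln\lambda$. Equation (6) then reproduces the exact count of Ref. [5]. For the Apollonian network, all rates equal $5/3$, so $w(K)=(5/3)^2$, $w(H)=(5/3)^3$ and $\beta=(5/3)^{3/2}$. The three outer edges contribute only a bounded factor, and this value also agrees with Ref. [5].

Outside this regime, no single scaling factor describes the terminals. The network of Eq. (10) has $\lambda_{oa}=1$ and $\lambda_{ob}=\lambda_{ab}=5/6$. There $w(K)=5/6$ and $w(H)=(5/6)^9$, so Theorem 2 gives $\beta=(5/6)^{1/9}$, as found directly.

The error term in Theorem 2 is optimal. By Eq. (7), the factor $n^{O(1)}$ cannot be replaced by a bounded one, even with two terminals. By Eq. (9), it cannot be replaced by a bounded multiple of a fixed power of $n$ either.

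Finally, $\beta$ is always algebraic, but Theorem 1 shows that $e^h$ need not be. The formulas of Refs. [4–6] have the shape

$$
\tau_n=e^{o(s^n)}\prod_ip_i^{\,c_is^n},
$$

with finitely many positive rationals $p_i$ and rational exponents $c_i$. Any such formula makes $e^h$ algebraic, so the chain network has none, even if the $p_i$ are allowed to be algebraic. We know of no earlier self-similar network whose growth constant has been proved transcendental.

## IV. Conclusions

We have determined the number of spanning trees of every finitely ramified self-similar network up to a factor polynomial in the generation, hence polylogarithmic in the size. The entropy is given by a geometrically convergent series. The next term is fixed by the growth rates of the terminal conductances, which always exist and are algebraic. Our examples show that power-law and logarithmic corrections both occur, and that the growth constant can be transcendental. We have not proved that the remaining factor always has the form $n^{\gamma+o(1)}$, and the method does not cover infinitely ramified networks such as the Sierpiński carpet.

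## Appendix: Transcendence and other self-similar networks

### 1. Transcendence of $\varphi(1/9)$

We give a direct proof by the method of Ref. [17]. It rests on four properties of the function (11).

(i) We have $\varphi(z^8)=(\varphi(z)/(1+z))^{16}$, directly from the product.

(ii) In the unit disk, $|\varphi(z)|\le2^{16/15}<3$.

(iii) The coefficient of $z^l$ in $\varphi$ lies in $2^{-l}\mathbb Z$. Indeed, $\binom{16^{-j}}{i}$ is integral at every odd prime, and its denominator divides $2^{(4j+1)i}$. It multiplies $z^{8^ji}$, and $4j+1\le8^j$.

(iv) The function $\varphi$ is not algebraic. Suppose $R(z,\varphi(z))=0$ for a nonzero polynomial $R$. After dividing by a power of the second variable, we may assume $R(z,0)\not\equiv0$. If $\zeta^{8^j}=-1$ for some $j$, then $\varphi(r\zeta)\to0$ as $r\uparrow1$, and so $R(\zeta,0)=0$. There are infinitely many such $\zeta$, a contradiction.

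Let $\operatorname{ht}$ denote the absolute logarithmic Weil height. We use three standard facts [20].

- A system of $M$ homogeneous linear equations in $N\ge2M$ unknowns, with integer coefficients bounded by $A\ge1$, has a nonzero integer solution bounded by $NA$ (Siegel's lemma).
- If an integer polynomial $R$ has degree at most $p$ in each variable, and $\|R\|$ is the sum of the absolute values of its coefficients, then $\operatorname{ht}R(a,b)\le\ln\|R\|+p\operatorname{ht}a+p\operatorname{ht}b$.
- A nonzero element $a$ of a number field $\mathbb K\subset\mathbb C$ satisfies $\ln|a|\ge-[\mathbb K:\mathbb Q]\operatorname{ht}a$ (Liouville's inequality).

Assume that $\varphi(1/9)$ is algebraic and generates the field $\mathbb K$. Put $z_j=9^{-8^j}$. By (i), every $\varphi(z_j)$ lies in $\mathbb K$, and

$$
\operatorname{ht}\varphi(z_{j+1})\le16\operatorname{ht}\varphi(z_j)+O(8^j).
$$

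Hence $\operatorname{ht}\varphi(z_j)=O(16^j)$.

Let $p$ be a large even integer; all constants below are independent of $p$. We seek an integer polynomial $R$, of degree at most $p$ in each variable, such that $\Phi(z)=R(z,\varphi(z))$ vanishes to order at least $p^2/2$ at the origin. This imposes $p^2/2$ equations on $(p+1)^2$ unknowns. By (ii), (iii) and Cauchy's estimate, the equations can be scaled to have integer coefficients bounded by $2^{p^2}3^p$. Siegel's lemma gives a nonzero solution with $\ln\|R\|=O(p^2)$.

By (iv), $\Phi\not\equiv0$. Write

$$
\Phi(z)=\sum_{l\ge m}b_lz^l,\qquad b_m\ne0,\qquad m\ge p^2/2.
$$

By (iii), $|b_m|\ge2^{-m}$. By (ii), $|b_l|\le\|R\|\,3^p\le e^{Cm}$ for all $l$, with a constant $C>0$.

Let $j$ be the least index with $z_j\le2^{-m-2}e^{-Cm}$, so that $8^j\asymp m$. At $z_j$, the terms with $l>m$ sum in absolute value to at most

$$
2e^{Cm}z_j^{m+1}\le\tfrac12|b_m|z_j^m.
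$$

Therefore $\Phi(z_j)\neq0$ and, for large $p$,

$$
\ln|\Phi(z_j)|\le\ln\left(2e^{Cm}z_j^m\right)\le-m^2/2.
$$

On the other hand, $\Phi(z_j)\in\mathbb K$. Since $p\le\sqrt{2m}$ and $16^j\asymp m^{4/3}$, its height is

$$
O\left(p^2+p\,8^j+p\,16^j\right)=O\left(m^{11/6}\right).
$$

This contradicts Liouville's inequality for large $p$. Hence $\varphi(1/9)$ is transcendental.

### 2. Networks with several types of cells

Suppose there are finitely many types $t$, each with its own terminals, seed and rule. The rule of type $t$ may use cells of any type, and its graph $H_t$ is assumed connected. This includes the edge iterated graph systems of Ref. [21], where a resistance growth rate is obtained under primitivity hypotheses. Let $M_{tt'}$ count the cells of type $t'$ in rule $t$, and let $\mathbf L_n$ be the vector of logarithms of the tree counts.

In Sec. III C, take one summand of $V$ and of $Z$ for each type, together with the coordinate $\xi$. The map $A_i$ of a cell of type $t'$ now takes values in summand $t'$. Steps 1–5 apply unchanged, so Eq. (17) holds for every type. The derivation of Eq. (4), together with step 6, gives

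$$
\mathbf L_{n+1}=M\mathbf L_n+n\mathbf b+O(\ln n),\qquad b_t=\ln w(H_t)-\sum_{t'}M_{tt'}\ln w(K_{t'}).
$$

Assume that $M$ has no eigenvalue of modulus 1, and put $\mathbf r_n=\mathbf L_n-n(1-M)^{-1}\mathbf b$. Then $\mathbf r_{n+1}=M\mathbf r_n+\mathbf e_n$ with $\mathbf e_n=O(\ln n)$.

The component of $\mathbf r_n$ in the contracting subspace of $M$ is $O(\ln n)$. The component in the expanding subspace equals $M^n\mathbf a-\sum_{j\ge0}M^{-j-1}\mathbf e^+_{n+j}$ for some vector $\mathbf a$, where $\mathbf e^+$ is the expanding component of $\mathbf e$. Hence

$$
\mathbf L_n=M^n\mathbf a+n(1-M)^{-1}\mathbf b+O(\ln n).
$$

Because $(1-M)^{-1}$ is rational, the coefficients of $n$ are again logarithms of algebraic numbers.
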